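\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{Optimal Ballistic Transport and\\ the Sharp Conditions for Monge Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Monge's problem for the ballistic cost
$$
b_T(v,x)=\inf\Big\{\langle v,\gamma(0)\rangle+\int_0^TL(\gamma,\dot\gamma)\,dt;\ \gamma(T)=x\Big\}
$$
of a jointly convex Lagrangian on $\R^d\times\R^d$. Ghoussoub showed that optimal plans are carried by a possibly set-valued Hamiltonian flow, and obtained optimal maps for Tonelli Lagrangians. We determine how much regularity is needed. If $d=1$, none is. If $d\ge2$, optimal maps exist for all Hamiltonians whose gradient has modulus of continuity $\omega$ if and only if $\int_0^1dr/\omega(r)=\infty$. For every other modulus we construct a single autonomous convex Lagrangian for which no two positive densities on the unit cube are joined by an optimal map.
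\end{abstract}

\section{Introduction and main results}

Let $c$ be a cost on a product space, and let $\mu,\nu$ be probability measures on the two factors. Kantorovich's problem is to optimize $\int c\,d\pi$ over the set $\mK(\mu,\nu)$ of plans with these marginals. Monge's problem asks for an {\it optimal map}, that is, a Borel map whose graph carries an optimal plan. Such maps were found by Brenier \cite{Br} for the scalar product, by Gangbo and McCann \cite{GM} for strictly convex functions of $x-y$, and by Bernard--Buffoni \cite{BB} and Fathi--Figalli \cite{FF} for the fixed-end action of a Tonelli Lagrangian.

Write $M=\R^d$ for the state space and $M^*=\R^d$ for the space of momenta. Ghoussoub \cite{G} introduced a dynamic version of Brenier's cost, the {\it ballistic cost}
\begin{equation}\label{bal}
b_T(v,x):=\inf\Big\{\langle v,\gamma(0)\rangle+\int_0^TL(\gamma(t),\dot\gamma(t))\,dt;\ \gamma(T)=x\Big\},
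\end{equation}
together with the problems
$$
\underline B_T(\mu_0,\nu_T):=\inf_{\pi\in\mK(\mu_0,\nu_T)}\int b_T\,d\pi,\qquad
\overline B_T(\mu_0,\nu_T):=\sup_{\pi\in\mK(\mu_0,\nu_T)}\int b_T\,d\pi .
$$
Here $T>0$, and $\mu_0,\nu_T$ are probability measures on $M^*$ and $M$. We take the paths in (\ref{bal}) to be absolutely continuous. The hypotheses in \cite{G} are those of Rockafellar and Wolenski \cite{RW1}, and we refer to them together as (A). For some constant $C$:
\begin{trivlist}
\item (A1) $L:M\times M\to\R\cup\{+\infty\}$ is jointly convex, proper and lower semi-continuous.
\item (A2) For every $x$ there is $p$ with $|p|\le C(1+|x|)$ and $L(x,p)<\infty$.
\item (A3) $L(x,p)\ge\theta(\max\{0,|p|-C|x|\})-C|x|$, with $\theta$ proper, non-decreasing and superlinear.
\end{trivlist}
The Hamiltonian $H(x,v)=\sup_p\{\langle v,p\rangle-L(x,p)\}$ is then finite, concave in $x$ and convex in $v$. A {\it Hamiltonian trajectory} is an absolutely continuous solution of
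\begin{equation}\label{ham}
\dot x\in\partial_vH(x,v),\qquad-\dot v\in\tilde\partial_xH(x,v),
\end{equation}
where $\tilde\partial$ denotes the superdifferential. Let $\varphi^H_t$ be the corresponding set-valued flow, and put $\pi^*(x,v)=x$.

According to \cite[Theorem 2]{G}, if $\mu_0$ is absolutely continuous, then $\underline B_T$ is attained by a plan carried by the possibly set-valued map
\begin{equation}\label{map}
v\longmapsto\pi^*\varphi_T^H(\nabla\tilde k(v),v),
\end{equation}
where $k$ is concave and $\tilde k(v)=\inf_y\{\langle v,y\rangle-k(y)\}$. There is a companion statement for $\overline B_T$, which goes from $\nu_T$ to $\mu_0$. Actual maps are obtained only for Tonelli Lagrangians, using a $C^2$ Hamiltonian. Barton and Ghoussoub \cite{BG} later removed absolute continuity from the Hopf--Lax and duality formulae for $\underline B_T$, under a coercivity assumption, but their optimal maps still require a Tonelli Lagrangian.

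This leaves open whether (A) alone yields an optimal map and, if not, what does. There is some reason to hope that it does: when $L=L(p)$ we have $b_T(v,x)=\langle v,x\rangle-TH(v)$, and Brenier's theorem applies however singular $H$ may be.

By a {\it modulus} we mean a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes at $0$ and only there. We write $H\in C^{1,\omega}_{\rm loc}$ if $H$ is $C^1$ and, on each bounded set, $|\nabla H(z)-\nabla H(z')|\le C\omega(|z-z'|)$ for some $C$. Our main result is the following.

\begin{thm}\label{main}
Fix $d\ge1$, $T>0$ and a modulus $\omega$. The following are equivalent:
\begin{enumerate}
\item For every $L$ satisfying (A) with $H\in C^{1,\omega}_{\rm loc}$, and all compactly supported absolutely continuous $\mu_0,\nu_T$, the problem $\underline B_T(\mu_0,\nu_T)$ has an optimal map from $\mu_0$ to $\nu_T$.
\item For all such $L,\mu_0,\nu_T$, the problem $\overline B_T(\mu_0,\nu_T)$ has an optimal map from $\nu_T$ to $\mu_0$.
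\item Either $d=1$, or $\omega$ satisfies Osgood's condition $\int_0^1dr/\omega(r)=\infty$.
\end{enumerate}
\end{thm}

Theorem \ref{main} follows at once from the next two statements. In the first, compactness of the supports is relaxed to the condition
\begin{equation}\label{int}
|b_T(v,x)|\le a_0(v)+a_1(x)\quad\hbox{for some continuous $a_0\in L^1(\mu_0)$, $a_1\in L^1(\nu_T)$.}
\end{equation}

\begin{thm}\label{pos}
Assume (A) and (\ref{int}).
\begin{enumerate}
\item There is a closed concave $k:M\to\R\cup\{-\infty\}$ such that every optimal plan for $\underline B_T$ is concentrated on pairs $(v,x)$ with $x\in\pi^*\varphi^H_T(y,v)$ for some $y\in\tilde\partial\tilde k(v)$.
\item Suppose that Hamiltonian trajectories are determined by their value at any one time, as is the case if $H\in C^{1,\omega}_{\rm loc}$ for an Osgood modulus. If $\mu_0$ charges no Lipschitz hypersurface, then $\underline B_T$ has a unique optimal plan, and it is induced by the map (\ref{map}). If $\nu_T$ charges no Lipschitz hypersurface, then $\overline B_T$ has a unique optimal plan, and it is induced by a map from $\nu_T$ to $\mu_0$.
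\item Let $d=1$, with no further assumption on $L$. If $\mu_0$ has no atoms, the non-increasing map from $\mu_0$ to $\nu_T$ is optimal for $\underline B_T$. If $\nu_T$ has no atoms, the non-decreasing map from $\nu_T$ to $\mu_0$ is optimal for $\overline B_T$.
\end{enumerate}
\end{thm}

The proof is short and its ideas are known. It uses the convexity of the initial potential, as in \cite{G}, the passage from uniqueness of extremals to a twist condition, as in \cite{FF}, and the rearrangement inequality for supermodular costs \cite{CSS}. The main contribution of this paper is the converse. Let $Q=[0,1]^d$.

\begin{thm}\label{neg}
Let $d\ge2$, $T>0$, and let $\omega$ be a modulus with $\int_0^1dr/\omega(r)<\infty$. There are superlinear convex functions $K,U\in C^{1,\omega}_{\rm loc}(\R^d)$ such that the Lagrangian
\begin{equation}\label{sep}
L(x,p)=K^*(p)+U(x),\qquad\hbox{with Hamiltonian}\quad H(x,v)=K(v)-U(x),
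\end{equation}
satisfies (A) and has the following property. For every $\mu_0$ on $Q$ with an almost everywhere positive density, and every absolutely continuous $\nu_T$ on $Q$, the problem $\underline B_T(\mu_0,\nu_T)$ has no optimal map from $\mu_0$ to $\nu_T$.

Another such pair $K,U$ has the same property for $\overline B_T$, with the roles of $\mu_0$ and $\nu_T$ exchanged.
\end{thm}

These Lagrangians are finite, and they are strictly convex and superlinear in the velocity. By taking $\omega(r)=r\log^2r$ near $0$, we get a Hamiltonian which is $C^{1,\alpha}_{\rm loc}$ for every $\alpha<1$. One Lagrangian serves for all the marginals, so neither smoothness nor a generic choice of positive densities on $Q$ restores a solution. The infimum over maps still equals $\underline B_T$, by \cite{P}, and is therefore not attained.

Uniform convexity in the velocity moves the threshold but does not remove it.

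\begin{cor}\label{strong}
Let $d\ge2$, and consider only the Lagrangians (\ref{sep}) with $K,U$ convex, $\nabla K$ Lipschitz and $U\in C^{1,\omega}_{\rm loc}$. Within this class, statement 1 of Theorem \ref{main} holds if and only if $\int_0^1dr/\sqrt{r\omega(r)}=\infty$.
\end{cor}

Non-uniqueness for (\ref{ham}) is classical, and by itself it is no obstruction, since it already occurs when $d=1$. In our example, branching makes one coordinate of the target irrelevant to the transport problem. Before they branch, the trajectories cross two convex creases, one in $U$ and one in $K$. These are shaped so that, on a set of positive measure, the other $d-1$ coordinates of the target already determine the initial momentum. A map then cannot spread the mass along the remaining coordinate. The obstruction is of the same nature as the atomic conditional measures which Ambrosio, Kirchheim and Pratelli \cite{AKP} exhibited for a family of segments in $\R^3$. For $d=2$, our reduced problem is a multi- to one-dimensional transport in the sense of \cite{CMP}.

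Section 2 collects the convex duality that we need, and Section 3 proves Theorem \ref{pos}. Section 4 studies a model cost without optimal maps, and Section 5 realizes it as a ballistic cost.

\section{Bolza duality and Hamiltonian trajectories}

Let $\tilde L(v,q)=L^*(q,v)$, and let $\tilde c_T(v,w)$ be the infimum of $\int_0^T\tilde L(\gamma,\dot\gamma)\,dt$ over paths from $v$ to $w$. The following facts are due to Rockafellar and Wolenski \cite{RW1,RW2}; see also \cite[Section 2]{G}.

\begin{prop}\label{RW}
Assume (A).
\begin{enumerate}
\item The cost $b_T$ is finite, locally Lipschitz, concave in $v$ and convex in $x$.
\item $\tilde L$ satisfies (A), and $b_T(v,x)=\sup_w\{\langle w,x\rangle-\tilde c_T(v,w)\}$.
\item There is a Hamiltonian trajectory on $[0,T]$ from $(y,v)$ to $(x,w)$ if and only if $y\in\tilde\partial_vb_T(v,x)$ and $w\in\partial_xb_T(v,x)$.
\end{enumerate}
\end{prop}

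As in \cite{G}, the Lagrangian $L_*(v,q)=\tilde L(v,-q)$ converts maximization into minimization. It satisfies (A), its Hamiltonian is $H_*(v,x)=-H(-x,v)$, and its trajectories are the arcs $(v(T-t),-x(T-t))$ with $(x,v)$ a solution of (\ref{ham}). Reversing time in part 2 gives
\begin{equation}\label{sym}
b^{L}_T(v,x)=-b^{L_*}_T(-x,v).
\end{equation}

Now let $L$ be of the form (\ref{sep}), with $K,U$ convex and $C^1$. Then (A) holds, because $K^*$ is proper and superlinear and $U$ has an affine minorant. The system (\ref{ham}) reads
\begin{equation}\label{ode}
\dot x=\nabla K(v),\qquad\dot v=\nabla U(x).
\end{equation}
Along a solution we have $(\dot v,v)\in\partial L(x,\dot x)$. Integrating the subgradient inequality gives, for every path $\gamma$,
$$
\langle v(0),\gamma(0)\rangle+\int_0^TL(\gamma,\dot\gamma)\,dt\ge\langle v(0),x(0)\rangle+\int_0^TL(x,\dot x)\,dt+\langle v(T),\gamma(T)-x(T)\rangle .
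$$
Thus every solution of (\ref{ode}) is minimizing, and
\begin{equation}\label{subgr}
v(T)\in\partial_xb_T(v(0),x(T)).
\end{equation}
These solutions are $C^1$, so our examples are unaffected if (\ref{bal}) is restricted to $C^1$ paths, as it is in \cite{G}.

We write $b\simeq b'$ when $b-b'$ is the sum of a continuous function of $v$ and a continuous function of $x$. For compactly supported marginals, such costs have the same optimal plans. Given $\rho,\delta,T_0>0$ and vectors $v_0,x_0$, set
\begin{equation}\label{scale}
\hat K(v)=\frac{T_0}{\rho\delta T}K(v_0+\rho v),\qquad\hat U(x)=\frac{T_0}{\rho\delta T}U(x_0+\delta x).
\end{equation}
The substitution $\gamma(T_0t/T)=x_0+\delta\hat\gamma(t)$ shows that the corresponding cost satisfies
\begin{equation}\label{scale2}
\rho\delta\,\hat b_T(v,x)=b_{T_0}(v_0+\rho v,x_0+\delta x)-\rho\langle v,x_0\rangle-\langle v_0,x_0+\delta x\rangle .
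\end{equation}

\section{Existence of optimal maps}

\noindent{\bf Proof of Theorem \ref{pos}:} We use Kantorovich duality in the form of \cite[Theorem 5.10]{V}. For a continuous cost satisfying (\ref{int}), minimizing plans exist, and they are exactly the cyclically monotone plans. Moreover, there are $g\in L^1(\mu_0)$ and $h\in L^1(\nu_T)$ with
$$
g(v)=\sup_x\{h(x)-b_T(v,x)\},\qquad h(x)=\inf_v\{g(v)+b_T(v,x)\},
$$
such that every minimizing plan is concentrated on the closed set
$$
\mO=\{(v,x);\ h(x)-g(v)=b_T(v,x)\}.
$$

1) Since $b_T$ is concave in $v$, the function $g$ is proper, convex and lower semi-continuous. Hence $-g=\tilde k$ for a closed concave $k$. Let $(v,x)\in\mO$. As $b_T$ is finite, we can pick $y\in\tilde\partial_vb_T(v,x)$ and $w\in\partial_xb_T(v,x)$. For every $v'$,
$$
\tilde k(v')\le b_T(v',x)-h(x)\le\tilde k(v)+\langle v'-v,y\rangle ,
$$
so $y\in\tilde\partial\tilde k(v)$. By Proposition \ref{RW}, $(x,w)\in\varphi^H_T(y,v)$.

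2) The boundary of the domain of $g$, and the set of interior points at which $g$ is not differentiable, are covered by countably many Lipschitz hypersurfaces \cite{Z}. So $\tilde k$ is differentiable $\mu_0$-almost everywhere. If $v$ is a point of differentiability and $(v,x)\in\mO$, then by 1) the point $x$ is the final position of the only trajectory issued from $(\nabla\tilde k(v),v)$. All optimal plans are therefore carried by the same Borel graph, and they coincide. The statement on $\overline B_T$ follows from (\ref{sym}). Uniqueness of trajectories under Osgood's condition is the classical theorem of Osgood.

3) Let $v\le v'$ and $x\le x'$, and let $\gamma,\gamma'$ be paths ending at $x,x'$. Then $\gamma^+=\max(\gamma,\gamma')$ ends at $x'$, and $\gamma^-=\min(\gamma,\gamma')$ ends at $x$. The two pairs of paths have the same total action, because the derivatives of $\gamma$ and $\gamma'$ agree almost everywhere on $\{\gamma=\gamma'\}$. Also $v\gamma^+(0)+v'\gamma^-(0)\le v\gamma(0)+v'\gamma'(0)$. Hence
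\begin{equation}\label{super}
b_T(v,x')+b_T(v',x)\le b_T(v,x)+b_T(v',x').
\end{equation}
By (\ref{super}), any finite matching can be sorted into the non-increasing one by transpositions that do not raise its cost. The non-increasing coupling of $\mu_0$ and $\nu_T$ is thus cyclically monotone, hence minimizing. It is induced by a map when $\mu_0$ has no atoms. The same argument for $-b_T$ shows that the non-decreasing coupling is maximizing. \qed

\section{A model cost without optimal maps}

From now on $\omega$ is a modulus with $\int_0^1dr/\omega(r)<\infty$. Replacing it by $\min\{\omega/\omega(1),1\}$, which leaves $C^{1,\omega}_{\rm loc}$ unchanged, we assume that $\omega=1$ on $[1,\infty)$. The ratio $\omega(r)/r$ is monotone by concavity, and it tends to $\infty$ as $r\to0$ because the integral converges. We write $e=(1,1)$, and $|E|$ for the Lebesgue measure of a set $E$.

\begin{lem}\label{digits}
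There are continuous non-decreasing functions $m_1,m_2:\R\to[0,1]$, with $m_i(0)=0$ and $m_i(1)=1$, such that:
\begin{enumerate}
\item $|m_2(z)-m_2(z')|\le4\omega(|z-z'|)$ for all $z,z'$.
\item If $\chi_i$ is the inverse of $z\mapsto z+m_i(z)$, then the function
$$
\Phi(q)=\chi_1(q_1)+\chi_2(q_2)
$$
is injective on a compact set $E\subset[0,2]^2$ with $|E|>0$.
\end{enumerate}
\end{lem}

\noindent{\bf Proof:} The sequence $2^n\omega(2^{-n})$, $n\ge0$, starts at $1$, is non-decreasing, and tends to $\infty$. So there is an infinite set $I$ of positive integers such that
$$
2^{\#(I\cap[1,n])}\le2^n\omega(2^{-n})\quad\hbox{for all }n\ge0 .
$$
Let $(\epsilon_n)_{n\ge1}$ be independent fair binary digits. Let $\kappa_1,\kappa_2$ be the laws of
$$
z_1=\sum_{n\in I}\epsilon_n2^{-n},\qquad z_2=\sum_{n\notin I}\epsilon_n2^{-n},
$$
and let $m_1,m_2$ be their distribution functions. Since $I$ is infinite, $m_1$ is continuous. A half-open dyadic interval of length $2^{-n}$ has $\kappa_2$-mass at most $2^{\#(I\cap[1,n])-n}\le\omega(2^{-n})$. An interval of length $r\in(2^{-n-1},2^{-n}]$ meets at most two of these, so its mass is at most $2\omega(2r)\le4\omega(r)$. This proves 1.

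Let $S$ be the set of pairs $(z_1,z_2)$ that come from sequences $(\epsilon_n)$ which are not eventually constant. It differs from a compact set by a countable set, and $(\kappa_1\otimes\kappa_2)(S)=1$. The sum $z_1+z_2$ determines such a sequence, so it is injective on $S$. Now $\chi_i$ pushes Lebesgue measure forward to Lebesgue measure plus $\kappa_i$. Therefore $(\chi_1\times\chi_2)^{-1}(S)$ is a Borel subset of $[0,2]^2$ of measure at least $1$, and $\Phi$ is injective on it. Take for $E$ a compact subset of positive measure. \qed

The functions $\chi_i$ are strictly increasing and $1$-Lipschitz, and they vanish at $0$. For $u\in\R^2$ and $s\in\R$, let $\Theta(u,s)$ be the unique solution $w$ of
\begin{equation}\label{theta}
w+\Phi(u+we)=s .
\end{equation}
Then $\Theta$ is Lipschitz, and
\begin{equation}\label{decr}
\Theta(u+te,s)<\Theta(u,s)\quad\hbox{for }t>0 .
\end{equation}

We shall twice use the following observation. Suppose that a map sends a measurable set $D$ into a measurable set $D'$, moves points only in one fixed direction, and does not decrease distances along any line in that direction. Then $|D|\le|D'|$. Indeed, its inverse is $1$-Lipschitz on each such line, and Fubini's theorem applies.

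The injective map $\Psi(q)=q+\Phi(q)e$ is of this kind. So $F:=\Psi(E)$ is a compact subset of $[0,4]^2$ with $|F|>0$. By (\ref{theta}) we have $\Psi(u+\Theta(u,s)e)=u+se$, and hence
\begin{equation}\label{EF}
u+se\in F\quad\Longrightarrow\quad u+\Theta(u,s)e\in E .
\end{equation}

Below we split vectors as $v=(v',v'')\in\R^2\times\R^{d-2}$. The second component is absent if $d=2$.

\begin{prop}\label{model}
Let $A$ be an invertible affine map of $\R^2$ such that $P=A([0,1]^2)$ contains $[0,4]^2$. Let $\delta>0$ be so small that
\begin{equation}\label{delta}
|P+[0,\delta]e|<|P|+|F| .
\end{equation}
For $\lambda>0$, consider on $Q\times Q$ the cost
\begin{equation}\label{cost}
{\bf c}(v,x)=\int_0^{\delta x_2}\Theta(Av',s)\,ds+\lambda\langle v'',x''\rangle .
\end{equation}
If $\mu$ has an almost everywhere positive density on $Q$ and $\nu$ is absolutely continuous on $Q$, then no minimizing plan in $\mK(\mu,\nu)$ is induced by a map from $\mu$ to $\nu$.
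\end{prop}

\noindent{\bf Proof:} Suppose that $X=(X_1,\dots,X_d):Q\to Q$ is an optimal map. By Kantorovich duality there is a continuous $g$ on $Q$ such that $h(x)=\min_{v\in Q}\{g(v)+{\bf c}(v,x)\}$ satisfies
\begin{equation}\label{contact}
h(X(v))=g(v)+{\bf c}(v,X(v))
\end{equation}
for $\mu$-almost every $v$. The function $h$ is Lipschitz and does not depend on $x_1$. By the assumptions on $\mu$ and $\nu$, there is a Borel set $D\subset Q$ of full Lebesgue measure on which (\ref{contact}) holds and $X(v)$ is an interior point of $Q$ where $h$ is differentiable. For $v\in D$, put $u=Av'$ and $s=\delta X_2(v)$. Since $h-{\bf c}(v,\cdot)$ has a maximum at $X(v)$,
\begin{equation}\label{foc}
\nabla h(X(v))=\big(0,\ \delta\,\Theta(u,s),\ \lambda v''\big).
\end{equation}

We first show that $D_0=\{v\in D;\ u+se\in F\}$ has positive measure. Let $v,\hat v\in D$ satisfy $\hat v''=v''$ and $\hat u=u+te$ with $t>0$. From (\ref{contact}) and the definition of $h$,
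\begin{eqnarray*}
0&\ge&{\bf c}(v,X(v))+{\bf c}(\hat v,X(\hat v))-{\bf c}(v,X(\hat v))-{\bf c}(\hat v,X(v))\\
&=&\int_{\hat s}^{s}\big(\Theta(u,r)-\Theta(\hat u,r)\big)\,dr .
\end{eqnarray*}
By (\ref{decr}), this forces $\hat s\ge s$. So, in the coordinates $(u,v'')$, the map $(u,v'')\mapsto(u+se,v'')$ defined on $D$ does not decrease distances along lines parallel to $(e,0)$. If $D_0$ were negligible, this map would send almost all of $P\times[0,1]^{d-2}$ into
$$
\big((P+[0,\delta]e)\setminus F\big)\times[0,1]^{d-2}.
$$
Since $F\subset P$, the observation above would give $|P|\le|P+[0,\delta]e|-|F|$, contrary to (\ref{delta}).

Next we show that $(X_2,\dots,X_d)$ is injective on $D_0$. Its value at $v$ determines $s$. It also determines $\nabla h(X(v))$, because $h$ does not depend on $x_1$. By (\ref{foc}), it thus determines $v''$ and $w=\Theta(u,s)$. By (\ref{EF}) and (\ref{theta}), the point $q=u+we$ lies in $E$ and satisfies $\Phi(q)=s-w$. As $\Phi$ is injective on $E$, the point $q$ is determined, and so are $u=q-we$ and $v'=A^{-1}u$.

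By Lusin's theorem, $X$ is continuous on a compact set $D_1\subset D_0$ of positive measure. The compact set $X(D_1)$ meets every line parallel to the $x_1$-axis at most once, so it is Lebesgue negligible. But $\nu(X(D_1))\ge\mu(D_1)>0$, which contradicts the absolute continuity of $\nu$. \qed

\section{The model as a ballistic cost}

The two creases are built from a smoothing of $r_+=\max\{r,0\}$ of variable width $\ell\ge1$:
$$
\Gamma(r,\ell)=\frac12\int_{-1}^1(r+t\ell)_+\,dt=
\begin{cases}0,&r\le-\ell,\\ (r+\ell)^2/(4\ell),&|r|\le\ell,\\ r,&r\ge\ell.\end{cases}
$$
This function is jointly convex, and its gradient is Lipschitz on $\{\ell\ge1\}$. Its partial derivatives satisfy
\begin{equation}\label{Gam}
0\le\Gamma_r\le1,\qquad\Gamma_\ell=\frac14\Big(1-\frac{r^2}{\ell^2}\Big)_+\in\Big[0,\frac14\Big],\qquad\int_\R\Gamma_\ell\,dr=\frac\ell3 .
\end{equation}
In particular, $\Gamma(r,f(z))$ is convex in $(r,z)$ whenever $f\ge1$ is convex, and the integral in $r$ of its $z$-derivative is $\frac13f(z)f'(z)$. The next lemma lets us prescribe this quantity.

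\begin{lem}\label{width}
Let $\psi:\R\to\R$ be continuous, with $\psi(0)=0$ and $\psi(z)-z$ non-decreasing. Let $J$ be a compact interval centred at $0$. There is a convex $C^1$ function $f\ge1$ on $\R$ with $|f'|\le1$ and $ff'=\psi$ on $J$. If $\psi$ is Lipschitz on $J$, so is $f'$ on $\R$. If $\psi$ has modulus $C\omega$ on $J$, then $f'$ has modulus $C'\omega$ on $\R$.
\end{lem}

\noindent{\bf Proof:} On $J$, put $f(z)=\big(1+\max_J\psi^2+2\int_0^z\psi\big)^{1/2}$. Then $f^2\ge1+\psi^2$ and $f'=\psi/f$. In the sense of measures,
$$
f''=\frac{\psi'}f-\frac{\psi^2}{f^3}\ge\frac{f^2-\psi^2}{f^3}\ge0 .
$$
Extend $f$ by its tangent lines at the ends of $J$. Its minimum is $f(0)\ge1$, and the regularity of $f'$ is read from $f'=\psi/f$. \qed

Let $\Lambda$ be the invertible linear map $\Lambda u=(\frac32u_1+\frac12u_2,\,-u_2)$.

\begin{prop}\label{traj}
For every $R>0$ there are superlinear convex functions $K,U\in C^{1,\omega}_{\rm loc}(\R^2)$, a time $T_0>0$ and vectors $\bar v,\bar x\in\R^2$ with the following property. For all $q\in[-R,R]^2$, $w\in[-R,R]$ and $\xi\in[0,1]$, the system (\ref{ode}) has a solution on $[0,T_0]$ with
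\begin{equation}\label{ends}
v(0)=\bar v+\Lambda(q-we),\qquad x(T_0)=\bar x+\big(\xi,\,w+\Phi(q)\big),\qquad v(T_0)=\bar x+(\xi,w).
\end{equation}
\end{prop}

\noindent{\bf Proof:} The system is autonomous, so we may work on an interval $[t_-,t_+]$ and set $T_0=t_+-t_-$. Put
$$
\Omega(r)=\int_0^{|r|}\omega,\qquad\tau=\int_0^1\frac{dr}{\omega(r)},\qquad t_+=2R+1+2\tau,
$$
and let $J=\{z;\ |z|\le t_++R+1\}$. The function $j(r)=\frac12r-\frac13\chi_1(r)$ vanishes at $0$, and its difference quotients lie in $[\frac16,\frac12]$. We can therefore define $\psi_1,\psi_2$ by
\begin{equation}\label{psi}
\psi_1(j(r))=6\big(j(r)+\chi_1(r)\big),\qquad\psi_2(z)=6\big(z+m_2(z)\big).
\end{equation}
Both satisfy the hypotheses of Lemma \ref{width}. On $J$, the first is Lipschitz and the second has modulus $C\omega$. Let $f_1,f_2$ be the resulting functions, and let $a=\max_J\max\{f_1,f_2\}$. With a constant $N$ to be chosen, set $Z(x)=x_2-\frac12x_1+\frac12(1+a)$ and
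\begin{eqnarray}
K(v)&=&\Omega(v_1)+v_2+\Gamma\big(v_1-1-a,\ f_1(v_1+v_2)\big),\label{K}\\
U(x)&=&\Omega(x_1)+x_2+\Gamma\big(-x_1-N,\ f_2(Z(x))\big).\label{U}
\end{eqnarray}
These functions are convex and belong to $C^{1,\omega}_{\rm loc}$. Superlinearity will be arranged at the end.

Given $q,w,\xi$, write
$$
z_i=\chi_i(q_i),\qquad\zeta=j(q_1),\qquad s=w+z_1+z_2,\qquad t_0=\zeta-w-1,\qquad t_1=t_0-2a .
$$
Then $|z_i|,|\zeta|\le R$ and $|t_0|\le2R+1$. By (\ref{psi}) and the definition of $j$,
\begin{equation}\label{rel}
f_1f_1'(\zeta)=6(\zeta+z_1),\qquad f_2f_2'(z_2)=6q_2,\qquad3\zeta+z_1=\tfrac32q_1 .
\end{equation}
We construct the trajectory in three pieces, beginning with the last.

\medskip\noindent{\it Step 1: branching, on $[t_0,t_+]$.} Consider the system $\dot x_1=\Omega'(v_1)$, $\dot v_1=\Omega'(x_1)$, with $(x_1,v_1)=(-1,1)$ at time $t_0$. It has a solution that runs along $v_1=-x_1$ and reaches the origin at time $t_0+\tau$. This solution may rest there for any length of time, and then run along $v_1=x_1$ to $(\xi,\xi)$, which takes time at most $\tau$. Since $t_+-t_0\ge2\tau$, we can make it arrive at time $t_+$. Put
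$$
x_2(t)=t+s,\qquad v_2(t)=t+w .
$$
The two final conditions in (\ref{ends}) hold with $\bar x=(0,t_+)$. On this piece $v_1+v_2\in J$ and $v_1-1-a\le-a$, so the $\Gamma$-term in (\ref{K}) has zero gradient. Hence
\begin{equation}\label{free}
\dot x=\nabla K(v),\qquad\dot v=(\Omega'(x_1),1).
\end{equation}

\medskip\noindent{\it Step 2: crossing the crease of $K$, on $[t_1,t_0]$.} Put $v(t)=(1+t_0-t,\ t+w)$, and define $x$ by integrating $\dot x=\nabla K(v)$ backwards from
$$
x(t_0)=(-1,\ \zeta-1+z_1+z_2).
$$
Here $v_1\ge1$ and $v_1+v_2=\zeta$, while $v_1-1-a$ runs from $a$ to $-a$ at unit speed. Thus
$$
\dot x=\big(1+\Gamma_r+\Gamma_\ell f_1'(\zeta),\ 1+\Gamma_\ell f_1'(\zeta)\big).
$$
In particular $\dot x_1\ge\frac34$. So $x_1\le-1$ on this piece, and (\ref{free}) holds on it as well. By (\ref{Gam}) and (\ref{rel}), and since $f_1(\zeta)\le a$,
$$
x(t_0)-x(t_1)=(3a,2a)+2(\zeta+z_1)e .
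$$
Therefore
\begin{equation}\label{xt1}
x(t_1)=\big(-1-3a-2\zeta-2z_1,\ -1-2a-\zeta-z_1+z_2\big),\qquad Z(x(t_1))=z_2 .
\end{equation}

The arcs constructed so far do not depend on $N$, and they are bounded uniformly in $q,w,\xi$. Fix $N$ so large that $-x_1-N\le-f_2(Z(x))$ along all of them. Then $\nabla U(x)=(\Omega'(x_1),1)$ along them, so they solve (\ref{ode}) on $[t_1,t_+]$.

\medskip\noindent{\it Step 3: crossing the crease of $U$, on $[t_-,t_1]$.} Put $x(t)=x(t_1)+(t-t_1)(2,1)$, so that $x_1\le-1$ and $Z(x)=z_2$. Define $v$ by integrating
\begin{equation}\label{vdot}
\dot v=\nabla U(x)=\big(-1-\Gamma_r-\tfrac12\Gamma_\ell f_2'(z_2),\ 1+\Gamma_\ell f_2'(z_2)\big)
\end{equation}
backwards from $v(t_1)$. We must check that $\nabla K(v)=(2,1)$. By (\ref{Gam}),
$$
-\dot v_1\ge\Gamma_r+\tfrac78,\qquad|\dot v_1+\dot v_2|\le\Gamma_r+\tfrac18 .
$$
As $|f_1'|\le1$, the quantity $v_1-1-a-f_1(v_1+v_2)$ decreases with $t$. At $t_1$ it equals $a-f_1(\zeta)\ge0$, so it is non-negative for $t\le t_1$. Hence $v_1\ge1$, the $\Gamma$-term in (\ref{K}) has gradient $(1,0)$, and indeed $\nabla K(v)=(2,1)$.

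Fix $t_-$, independent of $q,w,\xi$, so negative that $r_-:=-x_1(t_-)-N\ge a$ for all values of these parameters. On $[t_-,t_1]$ the variable $-x_1-N$ then decreases at speed $2$ across the whole interval $[-f_2(z_2),f_2(z_2)]$. By (\ref{Gam}) and (\ref{rel}),
$$
\int_{t_-}^{t_1}\Gamma_r\,dt=\frac{r_-}2,\qquad\int_{t_-}^{t_1}\Gamma_\ell f_2'(z_2)\,dt=\frac16f_2f_2'(z_2)=q_2 .
$$
Let $C_i$ denote constants independent of $q,w,\xi$. From (\ref{xt1}) we get $r_-=2(\zeta+z_1+t_0)+C_1$. Integrating (\ref{vdot}), and using $t_0=\zeta-w-1$ and (\ref{rel}), we obtain
\begin{eqnarray*}
v_1(t_-)&=&1+t_0-t_-+\tfrac12r_-+\tfrac12q_2\\
&=&3\zeta+z_1-2w+\tfrac12q_2+C_2\\
&=&\tfrac32(q_1-w)+\tfrac12(q_2-w)+C_2,\\
v_2(t_-)&=&t_--(q_2-w).
\end{eqnarray*}
This is the initial condition in (\ref{ends}), with $\bar v=(C_2,t_-)$.

Finally, all the arcs $x(\cdot)$ and $v(\cdot)$ lie in a fixed ball. Adding the squared distance to that ball to $K$ and to $U$ makes both superlinear. It preserves their convexity, their regularity, and the solutions just constructed. \qed

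\noindent{\bf Proof of Theorem \ref{neg}:} Let $Av'=\Lambda^{-1}(16v'-8e)$. Then $P=\Lambda^{-1}([-8,8]^2)$ contains $[0,4]^2$. Fix $\delta\in(0,1]$ satisfying (\ref{delta}). Choose $R$ so large that, for all $u\in P$ and $s\in[0,1]$, the number $w=\Theta(u,s)$ lies in $[-R,R]$ and the point $q=u+we$ lies in $[-R,R]^2$.

Apply Proposition \ref{traj} with these values of $q$ and $w$. By (\ref{theta}), (\ref{ends}) and (\ref{subgr}),
$$
\bar x+\big(\xi,\Theta(u,s)\big)\in\partial_xb_{T_0}\big(\bar v+\Lambda u,\ \bar x+(\xi,s)\big)\quad\hbox{for all }u\in P,\ (\xi,s)\in[0,1]^2 .
$$
Along a segment, a finite convex function is the integral of any selection of its subgradients. Consequently
\begin{equation}\label{formula}
b_{T_0}\big(\bar v+\Lambda u,\ \bar x+(\xi,s)\big)=b_{T_0}(\bar v+\Lambda u,\bar x)+\langle\bar x,(\xi,s)\rangle+\frac{\xi^2}2+\int_0^s\Theta(u,r)\,dr .
\end{equation}
Rescale as in (\ref{scale}), with $\rho=16$, $v_0=\bar v-8e$ and $x_0=\bar x$. By (\ref{scale2}) and (\ref{formula}),
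$$
16\delta\,\hat b_T(v',x')\simeq\int_0^{\delta x_2}\Theta(Av',s)\,ds\quad\hbox{on }[0,1]^2\times[0,1]^2 .
$$

On $\R^d$ we take the functions $\hat K(v')+\frac12|v''|^2$ and $\hat U(x')+\frac12|x''|^2$, which we call $K$ and $U$ again. The minimization in (\ref{bal}) splits, and the quadratic part contributes
$$
\frac{\langle v'',x''\rangle}{\cosh T}+\frac{\tanh T}2\big(|x''|^2-|v''|^2\big).
$$
Thus $16\delta\,b_T\simeq{\bf c}$ on $Q\times Q$, where ${\bf c}$ is the cost (\ref{cost}) with $\lambda=16\delta/\cosh T$. Proposition \ref{model} now gives the statement on $\underline B_T$.

For $\overline B_T$, let ${\bf 1}=(1,\dots,1)$ and take $H^\sharp(x,v)=U(v)-K({\bf 1}-x)$, which is again of the form (\ref{sep}). Then $H^\sharp_*(v,x)=K({\bf 1}+x)-U(v)$. By (\ref{sym}) and (\ref{scale2}), the ballistic cost of $H^\sharp$ satisfies
$$
b_T^\sharp(v,x)\simeq-b_T({\bf 1}-x,v).
$$
Since $x\mapsto{\bf 1}-x$ preserves $Q$ and Lebesgue measure, the second statement follows from the first. \qed

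\noindent{\bf Proof of Corollary \ref{strong}:} Suppose first that the integral diverges. Let $(x,v)$ and $(\hat x,\hat v)$ be solutions of (\ref{ode}) on a compact interval which agree at $t=0$. For $t\ge0$ put
$$
\eta(t)=\int_0^t\int_0^s\omega(|x(r)-\hat x(r)|)\,dr\,ds .
$$
Then $|v-\hat v|\le C\eta'$ and $|x-\hat x|\le C\eta$. By concavity of $\omega$, it follows that $\eta''\le C\omega(\eta)$ for a larger $C$. Multiplying by $\eta'\ge0$ and integrating gives $\eta'\le\sqrt{2C\eta\,\omega(\eta)}$, so $\eta=0$ by Osgood's lemma. The same argument applies backwards in time, and Theorem \ref{pos} yields the optimal map.

Suppose now that the integral converges. With the normalization of Section 4 we have $\omega(r)\ge\sqrt{r\omega(r)}$ on $[0,1]$, so $\omega$ is not an Osgood modulus. The only term in (\ref{K}) whose gradient is not Lipschitz is $\Omega(v_1)$. Replace it by
$$
\Omega_1(v_1)=\int_0^{|v_1|}\min\{r/\varepsilon,1\}\,dr,\qquad\varepsilon=2(1-\Omega(1))\in(0,1].
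$$
This function agrees with $\Omega$ for $|v_1|\ge1$, so only Step 1 of Proposition \ref{traj} is affected. There the pair $(x_1,v_1)$ now follows the curve $\Omega_1(v_1)=\Omega(x_1)$, $0\le v_1\le1$, from $(-1,1)$ through the origin. Along this curve
$$
\dot x_1\ge v_1\ge\sqrt{2\varepsilon\,\Omega(x_1)}\ge\sqrt{\varepsilon|x_1|\,\omega(|x_1|)} .
$$
Each half of the curve is therefore travelled in a finite time, which we use as $\tau$. The final value of $v_1$ is a continuous function of $\xi$ alone. So the only change in (\ref{formula}) is that $\xi^2/2$ is replaced by another function of $\xi$, and the proof of Theorem \ref{neg} for $\underline B_T$ applies. \qed

\end{document}
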